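\documentclass[pra]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Beta}{\operatorname{Beta}}

\begin{document}

\title{On the distribution of quasienergies along a single trajectory of parametric level dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the joint distribution of all $N$ quasienergies of a fixed kicked quantum system, averaged only over the strength of the kick. For typical initial data, in each of the three Dyson classes, we prove that it converges in total variation to the distribution of the circular ensemble. The distance is of order $N^{-1/2}$. We find its limit law and give an expansion of the distribution to all orders. We also determine how much information is carried by the standard integrals of motion of the parametric dynamics. The microcanonical ensemble built on them reproduces the distribution with an error of order $1/N$, and no ensemble built on them achieves a smaller order. We identify the integral responsible for this lower bound.
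\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

According to the conjecture of Bohigas, Giannoni and Schmit \cite{bgs}, the levels of a classically chaotic quantum system fluctuate like eigenvalues of a random matrix. Pechukas \cite{pechukas} and Yukawa \cite{yukawa} proposed to explain this by statistical mechanics. When a parameter of the system is varied, the levels move like particles of a Hamiltonian gas, and Random Matrix Theory (RMT) should describe the equilibrium of that gas.

The idea is simplest for periodically kicked systems \cite{haake}, whose one-period propagator is the unitary matrix
\begin{equation}\label{kick}
F(\lambda)=e^{-i\lambda V/2}\,U\,e^{-i\lambda V/2}.
\end{equation}
Here $U$ describes the evolution between kicks, $V$ is Hermitian, and the kick strength $\lambda$ serves as time. The particles are the $N$ eigenphases $\varphi_n$ of $F(\lambda)$, or equivalently of $e^{-i\lambda V}U$. The canonical ensemble of the gas gives them Dyson's distribution
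\begin{equation}\label{cbe}
P_\beta(d\varphi)\propto\prod_{m<n}|e^{i\varphi_m}-e^{i\varphi_n}|^\beta\,d^N\varphi,
\qquad \beta=1,2,4.
\end{equation}

The gas, however, is integrable. In particular it conserves
\begin{equation}\label{ckm}
C_{km}=\tr\left(U^\dagger V^kUV^m\right),
\end{equation}
and a trajectory explores only an $N$-dimensional torus \cite{braun}. Dietz and Haake \cite{dietz} argued that additional integrals, included in a generalized canonical ensemble, change the spacing distribution and low-order correlations by $O(1/N)$. The independence of the integrals was examined by Mnich \cite{mnich}. Hardej, Ku\'s, Gonera and Kosi\'nski \cite{hkgk} then showed that the $C_{km}$, together with first-class constraints and a choice of gauge, leave exactly $N$ dimensions. They concluded that no other integrals are needed to find the distribution of eigenphases.

Two questions remain. A count of dimensions does not show that a level set of the $C_{km}$ is a single torus, so it does not tell how accurately these integrals determine the distribution. Nor does a calculation of low-order correlations in an ensemble tell whether one trajectory reproduces the full law (\ref{cbe}).

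Other approaches also concern a few observables at a time. The average over the torus is Tanner's unitary stochastic ensemble \cite{tanner}, whose correlation functions have been studied by supersymmetric saddle-point methods \cite{zirnbauer,altland}. Self-averaging of smoothed correlators of one random unitary matrix is analyzed in \cite{selfav}. Rigorous universality theorems, including those for sums of randomly rotated matrices \cite{che} and the recent ones based on loop equations \cite{loop,regular}, describe local limits of the spectrum. We know of no previous result on the joint law of all eigenphases on one torus. The difficulty is that only $N$ angles are available to randomize $N$ levels.

The objective of this paper is to answer both questions. Let the eigenvalues of $V$ be rationally independent, and let $P_U$ be the joint distribution of the eigenphases of (\ref{kick}) averaged over $0\le\lambda<\infty$. We use the total variation distance
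\[
d(P,P')=\sup_{\mathcal S}|P(\mathcal S)-P'(\mathcal S)|=\tfrac12\|P-P'\|,
\]
where $\mathcal S$ runs over all measurable sets of spectra. The matrix $U$ is held fixed when $P_U$ and the distance are computed. Probabilities and means over $U$ refer to the Liouville measure of the gas. For $\beta=1,2,4$ and $N\to\infty$ we prove the following.
\begin{enumerate}
\item \emph{One trajectory reproduces the circular ensemble.} With $\mathcal G$ a standard normal variable,
\begin{equation}\label{res1}
\sqrt N\,d(P_U,P_\beta)\longrightarrow|\mathcal G|/e
\end{equation}
in distribution, and the means converge. For all $\epsilon,b>0$,
\begin{equation}\label{res1b}
\Prob\{d(P_U,P_\beta)>N^{-1/2+\epsilon}\}=O(N^{-b}).
\end{equation}
\item \emph{The integrals $C_{km}$ determine the distribution to order $1/N$ and no further.} Let $P^{\rm mc}$ be the eigenphase distribution in the microcanonical ensemble with the same $C_{km}$ as $U$. There are constants $c,C>0$ such that, for large $N$,
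\begin{equation}\label{res2}
\frac cN\le\inf_{\widetilde P}\E\,d(P_U,\widetilde P)\le\E\,d(P_U,P^{\rm mc})\le\frac CN .
\end{equation}
The infimum is over all measurable rules assigning a distribution $\widetilde P$ to the values of the $C_{km}$.
\end{enumerate}
Both statements follow from an expansion of $P_U$ to arbitrary order, Eq.~(\ref{expansion}) below. They concern typical systems. We make no claim about a prescribed matrix $U$, such as that of the kicked top.

Section~\ref{sec:tori} describes the invariant tori. Section~\ref{sec:harmonic} reduces the problem to a bound on constant terms of Jack polynomials, which is proved in Sections~\ref{sec:low} and \ref{sec:high}. Section~\ref{sec:velocities} controls the fine structure of $P_U$. The results are assembled in Section~\ref{sec:equilibrium}.

\section{Parametric dynamics and invariant tori}
\label{sec:tori}

The matrix $U$ belongs to the manifold $X$ of symmetric unitary ($\beta=1$), unitary ($\beta=2$), or self-dual unitary ($\beta=4$) matrices. Correspondingly, $V$ is Hermitian over $\mathbb F=\mathbb R,\mathbb C,\mathbb H$. Both are diagonalized by elements of $K=O(N),U(N),Sp(N)$. For $\beta=4$ matrix entries are $2\times2$ blocks, each Kramers pair counts once, and $\tr$ is half of the complex trace. The diagonal blocks of $U$ are then scalars, denoted $U_{jj}$.

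We put $\theta=\beta/2$, use the matrix norm $\|A\|^2=\tr A^\dagger A$, and give $X$ the induced metric. The letters $C,c$ denote positive constants independent of $N$, which may change from line to line, and $N$ is always sufficiently large.

Write $V=\sum_jv_j\Pi_j$ with coordinate projectors $\Pi_j$. By Weyl's equidistribution theorem, the $\lambda$-average of a continuous function of the spectrum equals its integral against the law $P_U$ of the unordered spectrum of
\begin{equation}\label{torus}
t^{1/2}Ut^{1/2},\qquad t={\rm diag}(e^{i\alpha_1},\ldots,e^{i\alpha_N}),
\end{equation}
with independent uniform angles $\alpha_j$. The signs of the square roots do not affect the spectrum. Further,
\[
C_{km}=\sum_{i,j}v_i^kv_j^mB_{ij},\qquad B_{ij}=\tr(U^\dagger\Pi_iU\Pi_j).
\]
As noted in \cite{hkgk}, inversion of the Vandermonde matrix shows that fixing the $C_{km}$ is the same as fixing $B$.

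The Liouville measure of the gas is $d\varphi\,dp\,dl$. If $v$ denotes $V$ in the eigenbasis of $F$, then $p_n=v_{nn}$ and $|l_{mn}|=|e^{i\varphi_m}-e^{i\varphi_n}||v_{mn}|$ \cite{haake,hkgk}. The measure is thus proportional to $P_\beta(d\varphi)\,dv$. Since $dv$ is $K$-invariant, at a fixed spectrum of $V$ it gives $U$ the invariant probability distribution on $X$. This is the distribution used throughout. The microcanonical ensemble is defined by $P^{\rm mc}=\E[P_U|B]$.

\section{Harmonic analysis of the gas of eigenphases}
\label{sec:harmonic}

We collect the standard facts we need. The manifold $X$ is a symmetric space $G/K$, with $G=U(N)$, $U(N)\times U(N)$, $U(2N)$. Its spherical functions $\phi_\kappa$ are labelled by signatures $\kappa=(\kappa_1\ge\cdots\ge\kappa_N)\in\mathbb Z^N$. They are the Jack Laurent polynomials with parameter $\theta$ in the eigenvalues $z_n=e^{i\varphi_n}$, normalized by $\phi_\kappa(1,\ldots,1)=1$ \cite{oo,macdonald}. They have nonnegative coefficients and are homogeneous of degree $|\kappa|=\sum_i\kappa_i$.

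If $d_\kappa$ is the dimension of the associated representation $\pi_\kappa$ of $G$, the functions $\chi_\kappa=\sqrt{d_\kappa}\,\phi_\kappa$ form an orthonormal basis of the symmetric functions in $L^2(P_\beta)$. The Laplacian of $X$ acts on $\phi_\kappa$ as multiplication by $-E_\kappa$, where
\[
E_\kappa=\sum_i\kappa_i^2+\theta\sum_{i<j}(\kappa_i-\kappa_j).
\]
Harish-Chandra's formula reads \cite[Chs.~XI, XII]{fk}
\begin{equation}\label{hc}
\phi_\kappa(z)=(z_1\cdots z_N)^{\kappa_N}\int_K\prod_{j<N}\Delta_j(WzW^\dagger)^{g_j}\,dW,
\qquad g_j=\kappa_j-\kappa_{j+1}.
\end{equation}
Here $z$ is regarded as a diagonal matrix and $\Delta_j$ is the leading principal minor. For $\beta=4$ it is the quaternion minor, whose square is the ordinary one.

For $|\kappa|=0$ we call $k(\kappa)=\frac12\sum_i|\kappa_i|$ the order of the mode $\kappa$. The number of modes of a given order is bounded uniformly in $N$. From now on $p_r=\sum_nz_n^r$. Since Jack polynomials are triangular in the dominance order, the modes of order at most $M$ span the same space as the products $\prod_ip_{r_i}\prod_j\bar p_{r'_j}$ with $r_i,r_j'>0$ and $\sum r_i=\sum r'_j\le M$. Under $P_\beta$ the traces $p_1,p_2$ converge, with all moments, to independent centred complex Gaussians of variances $1/\theta$ and $2/\theta$ \cite{jm}.

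We also use the following consequence of hypercontractivity. For polynomials $f$ of bounded degree in the entries of $U$ and $\bar U$, and fixed $1\le p<\infty$,
\begin{equation}\label{hyper}
c\|f\|_{L^2(X)}\le\|f\|_{L^p(X)}\le C\|f\|_{L^2(X)} .
\end{equation}
Indeed, $U$ can be realized as a Haar matrix in $U(n)$, $n=N$ or $2N$, or as the product of such a matrix with its transpose or dual. The logarithmic Sobolev constant of $U(n)$ is at most $6/n$ \cite{mm}. By Gross's theorem \cite{gross}, its heat semigroup at time $C_p/n$ is a contraction from $L^2$ to $L^p$. Polynomials of degree $D$ involve only Laplace eigenvalues up to $D(n+D)$, which gives the upper bound. H\"older's inequality gives the lower one.

The amplitudes of the modes on a torus are
\[
a_\kappa(U)=\int\bar\chi_\kappa\,dP_U .
\]
They vanish unless $|\kappa|=0$, because $P_U$ is invariant under a common rotation of the phases. They are Laplace eigenfunctions of $U$ with eigenvalue $-E_\kappa$, because (\ref{torus}) is the action of an element $g_t\in G$.

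Write $\phi_\kappa(gK)=\langle e,\pi_\kappa(g)e\rangle$, with $e$ the unit $K$-fixed vector. Schur's orthogonality relations give
\[
\E\,\chi_\kappa(g_tU)\overline{\chi_{\kappa'}(g_{t'}U)}
=\delta_{\kappa\kappa'}\langle e,\pi_\kappa(g_tg_{t'}^{-1})e\rangle
=\delta_{\kappa\kappa'}\phi_\kappa(t/t').
\]
Averaging over $t$ and $t'$ we obtain
\begin{equation}\label{second}
\E\,a_\kappa\bar a_{\kappa'}=\delta_{\kappa\kappa'}c_\kappa,\qquad c_\kappa=\int\phi_\kappa(t)\,dt\in[0,1].
\end{equation}
Thus the mean square amplitude is the constant term of $\phi_\kappa$. For $\beta=2$ it is the multiplicity of the zero weight divided by the dimension of the representation of $U(N)$.

One would like to bound the total variation distance by Parseval's identity, in the manner of Diaconis and Shahshahani \cite{ds}. This cannot be done directly. Already for $N=\beta=2$ one has $c_{(k,-k)}=1/(2k+1)$, and the sum diverges. We shall prove instead that, for any fixed integers $M\ge0$ and $A\ge3$,
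\begin{equation}\label{key}
\sum_{\substack{|\kappa|=0,\ k(\kappa)>M\\ \max_i|\kappa_i|\le N^A}}c_\kappa\le C_{M,A}\,N^{-M-1}.
\end{equation}
The remaining modes will be removed by smoothing.

Two elementary distributions will recur. The squared moduli $w_i$ of the coordinates of a uniform unit vector in $\mathbb F^n$ have the Dirichlet distribution with all parameters $\theta$. Next, let $u_1,\ldots,u_j$ be a uniform orthonormal frame in $\mathbb F^N$ and $Q$ the projector on its span. Given $u_1$, for any fixed $x\perp u_1$ we have, in distribution,
\begin{equation}\label{Y}
|(1-Q)x|^2=|x|^2Y_j,\qquad Y_j\sim\Beta\big(\theta(N-j),\theta(j-1)\big),\quad Y_1=1 .
\end{equation}

\section{Modes of low order}
\label{sec:low}

Let $|\kappa|=0$, $\kappa\ne0$, and put
\[
h=\sum_{j<N}\min(j,N-j)\,g_j=\sum_i|\kappa_i-\kappa_{\lceil N/2\rceil}| .
\]
Since $N|\kappa_{\lceil N/2\rceil}|\le h$, we have $h=2k(\kappa)$ whenever $h<N$. The deviations from the median form a pair of partitions of total size $h$, and this pair determines $\kappa$. Hence at most $e^{C\sqrt h}$ modes have a given $h$. We claim that
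\begin{equation}\label{weak}
c_\kappa\le\prod_{i=0}^{m-1}\frac{L+i}{L+i+\nu},\qquad
m=\lfloor h/2\rfloor,\quad L=\min(2h,N),\quad \nu=\frac N4-1 .
\end{equation}

Take absolute values in (\ref{hc}) with $z=t$. Complementary principal minors of a unitary matrix have equal moduli. H\"older's inequality with weights $\min(j,N-j)g_j/h$ therefore gives
\[
c_\kappa\le\max_{1\le j\le\min(h,N/2)}\E\,|\Delta_j(WtW^\dagger)|^{h/j},
\]
where the average is over $W$ and $t$. Let $u_i$ be the columns of $W^\dagger$ and $Q$ the projector on the first $j$ of them. Write $t=t'+it''$ with $t',t''$ real. The inequality between the geometric and arithmetic means gives $|\Delta_j|^{2/j}\le Z\le1$, where
\[
Z=\frac1j\sum_{a,b}|Q_{ab}|^2t_a\bar t_b=\frac1j\sum_{i\le j}\left(|Qt'u_i|^2+|Qt''u_i|^2\right).
\]
So it suffices to bound $\E Z^m$.

By convexity we may replace the mean over $i$ by the term $i=1$. The components of $t'u_1$ and $t''u_1$ orthogonal to $u_1$ have squared lengths adding up to $1-|\xi|^2$, where $\xi=\sum_aw_at_a$. Equation (\ref{Y}) and a second use of convexity give
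\begin{equation}\label{Zm}
\E Z^m\le\E\left[1-Y_j+Y_j|\xi|^2\right]^m,
\end{equation}
with $Y_j$ independent of $\xi$.

Let $(a)_n$ denote the rising factorial. For $\theta\le1$ we have $(\theta)_{2n}\le4^n(\theta/2)_n\,n!$, and so
\[
\E|\xi|^{2n}=\frac{n!^2}{(N\theta)_{2n}}\sum_{n_1+\cdots+n_N=n}\prod_a\frac{(\theta)_{2n_a}}{n_a!^2}
\le\frac{n!\,4^n(N\theta/2)_n}{(N\theta)_{2n}}
=\frac{n!}{\left(\frac{N\theta+1}2\right)_n}\le\frac{n!}{(\nu+1)_n}.
\]
The final bound also holds for $\theta=2$, by convexity. Indeed, a Dirichlet vector with parameter $2$ is a convex combination, with an independent coefficient, of two vectors with parameter $1$.

The numbers $n!/(\nu+1)_n$ are the moments of $1-Y'$, where $Y'\sim\Beta(\nu,1)$. Expanding (\ref{Zm}) binomially, we get $\E Z^m\le\E(1-Y_jY')^m$ with independent $Y_j,Y'$. For $j\le N/2$ the variable $Y_j$ stochastically dominates $\Beta(\nu+1,2j-2)$. The product of the latter with $Y'$ has the law $\Beta(\nu,2j-1)$. Hence $\E Z^m\le(2j-1)_m/(2j-1+\nu)_m$, and (\ref{weak}) follows from $2j-1\le L$.

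We now sum over the modes with $k(\kappa)>M$ and $h\le N^2$. They all have $h\ge2M+2$. For $h\le\sqrt N$, (\ref{weak}) gives $c_\kappa\le(Ch/N)^{h/2}$, and the sum is $O(N^{-M-1})$. For $\sqrt N<h\le9N$ each factor in (\ref{weak}) is at most $1-c$, and the sum is $O(e^{-c\sqrt N})$. For $h>9N$,
\begin{equation}\label{weak2}
c_\kappa\le\frac{\Gamma(N+\nu)\Gamma(N+m)}{\Gamma(N)\Gamma(N+m+\nu)}\le\left(\frac{3N}h\right)^{\nu}.
\end{equation}
The range $9N<h\le N^{3/2}$ thus contributes at most $e^{CN^{3/4}}3^{-\nu}$, and the range $N^{3/2}<h\le N^2$ at most $e^{CN}(3/\sqrt N)^\nu$. This proves the part of (\ref{key}) with $h\le N^2$.

\section{Modes of high order}
\label{sec:high}

The exponent $\nu$ in (\ref{weak2}) is about a quarter of the dimension of the lattice of modes. For large $h$ we need nearly all of that dimension. We obtain it from the branching rule. For $\kappa\in\mathbb Z^n$,
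\begin{equation}\label{branch}
\phi_\kappa(z_1,\ldots,z_n)=\sum_{\mu}\Lambda(\kappa,\mu)\,z_n^{|\kappa|-|\mu|}\phi_\mu(z_1,\ldots,z_{n-1}),
\end{equation}
where $\kappa_1\ge\mu_1\ge\kappa_2\ge\cdots\ge\mu_{n-1}\ge\kappa_n$. Introduce the coordinates
\[
x_i=\kappa_i+\theta\left(\tfrac{n+1}2-i\right),\qquad y_j=\mu_j+\theta\left(\tfrac n2-j\right).
\]
The branching coefficients \cite[Eq.~(2.3)]{oo}, combined with the values of Jack polynomials at $(1,\ldots,1)$ \cite[Sec.~VI.10]{macdonald}, take the form
\begin{equation}\label{Lambda}
\Lambda(\kappa,\mu)=\frac{\Gamma(n\theta)}{\Gamma(\theta)^n}\prod_{i<j}(y_i-y_j)
\prod_{i<j}\frac{\Gamma(x_i-x_j+1-\theta)}{\Gamma(x_i-x_j+\theta)}
\prod_{i,j}\frac{\Gamma(|x_i-y_j|+\theta/2)}{\Gamma(|x_i-y_j|+1-\theta/2)} .
\end{equation}
They are the transition probabilities of a Markov chain $\kappa=\kappa^{(N)},\kappa^{(N-1)},\ldots,\kappa^{(1)}$. Iteration of (\ref{branch}) gives
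\begin{equation}\label{chain}
c_\kappa=\Prob\{|\kappa^{(n)}|=0\ \hbox{for all }n\}.
\end{equation}
We measure the width of $\kappa\in\mathbb Z^n$ by $S_q(\kappa)=\kappa_q-\kappa_{n+1-q}$. We shall show that a step from a wide signature rarely conserves $|\kappa|$, and that wide signatures stay wide.

\emph{One step.} For $4\le q\le n/2$ and $S_q(\kappa)>0$ we claim that
\begin{equation}\label{step}
\sum_{\mu:\,|\mu|=|\kappa|}\Lambda(\kappa,\mu)\le\frac{Cn^{3/2}}{q\,S_q(\kappa)} .
\end{equation}
Put $\sigma_j=w_1+\cdots+w_j$. Formula (\ref{hc}) gives
\[
\phi_\kappa(1,\ldots,1,z)=z^{\kappa_n}\,\E\prod_{j<n}(1-\sigma_j+z\sigma_j)^{g_j}.
\]
So $|\kappa|-|\mu|-\kappa_n$ is distributed as the number $\Sigma$ of successes in trials which are independent given $w$, with $g_j$ trials of success probability $\sigma_j$.

Let $\sigma=\sigma_{\lfloor n/2\rfloor}$. Set $\rho_j=\sigma_j/\sigma$ for $j\le n/2$, and $\rho_j=(1-\sigma_j)/(1-\sigma)$ otherwise. The variable $\sigma$ is independent of the $\rho_j$ and has a beta density bounded by $C\sqrt n$. At fixed ratios, $d\sigma_j/d\sigma=\rho_j$. Let $\Sigma_j$ be $\Sigma$ with one trial of type $j$ removed, and let $\rho_*=\min_{q\le j\le n-q}\rho_j$. For every integer $a$,
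\[
\frac d{d\sigma}\big[\Prob(\Sigma\ge a|w)+\Prob(\Sigma\ge a+1|w)\big]
=\sum_jg_j\rho_j\,\Prob(\Sigma_j\in\{a-1,a\}|w)\ge S_q(\kappa)\,\rho_*\,\Prob(\Sigma=a|w).
\]
The integral of the left side over $0\le\sigma\le1$ is at most $2$. Therefore $\Prob(\Sigma=a)\le C\sqrt n\,\E\rho_*^{-1}/S_q(\kappa)$. Finally $\rho_*\ge\min(\sigma_q,1-\sigma_{n-q})$, so $\E\rho_*^{-1}\le2(n\theta-1)/(q\theta-1)\le4n/q$. This proves (\ref{step}).

\emph{Persistence of the width.} By the Dixon--Anderson formula \cite[Sec.~4.2]{forrester}, the ordered zeros $y'_j$ of the function $\zeta\mapsto\sum_iw_i/(\zeta-x_i)$ have, on the interlacing domain, the density
\begin{equation}\label{DA}
\frac{\Gamma(n\theta)}{\Gamma(\theta)^n}\prod_{i<j}(y'_i-y'_j)\prod_{i<j}(x_i-x_j)^{1-2\theta}\prod_{i,j}|x_i-y'_j|^{\theta-1}.
\end{equation}
We compare this with (\ref{Lambda}). Consecutive terms of $x_1>y_1>x_2>\cdots$ differ by at least $1/4$, so the sum of the inverse squares of all their mutual distances is $O(n)$. For all the arguments occurring in (\ref{Lambda}), Stirling's formula gives
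\[
\frac{\Gamma(v+\frac12+a)}{\Gamma(v+\frac12-a)}=v^{2a}e^{O(v^{-2})}.
\]
Hence $\Lambda(\kappa,\mu)$ equals (\ref{DA}) at $y'=y$ up to a factor $e^{O(n)}$.

Now average the logarithm of (\ref{DA}) over the cube $\max_j|y_j'-y_j|\le1/8$. The linear Taylor terms cancel and the remainders add up to $O(n)$. Jensen's inequality yields
\begin{equation}\label{compare}
\Lambda(\kappa,\mu)\le C^n\,\Prob\{\max_j|y'_j-y_j|\le1/8\}.
\end{equation}
The cubes belonging to different $\mu$ are disjoint.

For $\zeta=b+i\eta$, with $b$ real and $\eta\ge N$, define the potential
\[
\Phi_b(x)=\sum_i\log\frac{|\zeta-x_i|}\eta\ge0 .
\]
We write $\Phi_b(\kappa)$ for its value on the coordinates of $\kappa$. By the definition of $y'$, and by taking the imaginary part,
\[
e^{\Phi_b(y')-\Phi_b(x)}=\eta\left|\sum_i\frac{w_i}{\zeta-x_i}\right|\ge\sum_i\frac{w_i\,\eta^2}{|\zeta-x_i|^2}.
\]
The Feynman parameter identity $\E(\sum_iw_if_i)^{-n\theta}=\prod_if_i^{-\theta}$, valid for $f_i>0$, then gives
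\[
\E\exp\big\{n\theta\big[(1-2/n)\Phi_b(x)-\Phi_b(y')\big]\big\}\le1.
\]
On each cube $|\Phi_b(y')-\Phi_b(y)|\le1$. Let $D_n$ be the positive part of $(1-2/n)\Phi_b(\kappa^{(n)})-\Phi_b(\kappa^{(n-1)})$. From (\ref{compare}) we conclude that
\begin{equation}\label{drift}
\E\big[e^{n\theta D_n}\,\big|\,\kappa^{(n)}\big]\le C^n .
\end{equation}

In the rest of this section constants may depend on $A$. Put $R=N^A$ and $r=\lceil N/(20A)\rceil$. Suppose that $\max_i|\kappa_i|\le R$ and $S:=S_r(\kappa)\ge2N^{21/20}$, and take $\eta=\frac12SN^{-1/20}\ge N$. At least $r$ of the initial coordinates are at distance at least $S/2$ from any given $b$. Hence $\Phi_b(\kappa)\ge\frac r{20}\log N$.

For $n>r$, (\ref{drift}) and Jensen's inequality give $\E[e^{r\theta D_n}|\kappa^{(n)}]\le C^r$. Multiplying these bounds and using Markov's inequality, we find that $\sum_{n>r}D_n\le C'N$ except with probability $e^{-rN}$. Take a union over the integers $b\in[-R,R]$. Outside an event of probability $e^{-cN^2}$ we then have, for all these $b$ and all $n\ge r$,
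\begin{equation}\label{persist}
\Phi_b(\kappa^{(n)})\ge\frac{n(n-1)}{N(N-1)}\Phi_b(\kappa)-C'N\ge c'N\log N .
\end{equation}

Suppose that $S_q(\kappa^{(n)})<\eta$, and choose $b=\kappa^{(n)}_q$. All but at most $2q$ coordinates are within $2\eta$ of $b$, and each of the others contributes at most $\log R$ to the potential. Thus $\Phi_b(\kappa^{(n)})\le N+2qA\log N$. For $q=\lfloor c''N\rfloor$, with $c''$ so small that $2Ac''<c'$ and $2q\le r$, this contradicts (\ref{persist}).

Outside the exceptional event, therefore, each of the first $N-r$ steps starts from a signature with $S_q\ge\eta$. Applying (\ref{step}) successively in (\ref{chain}), we obtain
\begin{equation}\label{strong}
c_\kappa\le\left(CN^{11/20}/S\right)^{N-r}+e^{-cN^2}.
\end{equation}

\emph{Summation.} Choosing first the $2r$ outer entries, we see that the number of signatures in $[-R,R]^N$ with $S_r=S$ is at most
\[
(3R)^{2r}\binom{S+N}N\le C^NN^{N/10}(1+S/N)^N .
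\]
There are thus at most $C^NN^{3N/20}$ signatures with $S<2N^{21/20}$. By (\ref{weak2}), those among them with $h>N^2$ contribute at most $C^NN^{-N/10}$ to (\ref{key}).

For $2N^{21/20}\le S\le2R$ we use (\ref{strong}) and $S^r\le C^NN^{N/20}$. The total contribution is at most
\[
C^NN^{(2-20+11+1)N/20}+(3R)^Ne^{-cN^2}\le C^NN^{-3N/10}.
\]
Both contributions are smaller than any power of $1/N$. The proof of (\ref{key}) is complete.

\section{Level velocities}
\label{sec:velocities}

Modes beyond $N^A$ resolve the caustics of the map from the torus to the spectra. To remove them, let $U'$ be the position at time $\tau$ of the diffusion generated by the Laplacian of $X$ and started at $U$. Put $P_U^\tau=\E[P_{U'}|U]$. We shall prove, with absolute constants and for $0<\tau\le1$,
\begin{equation}\label{smooth}
\E\|P_U-P_U^\tau\|\le N^C\tau^c .
\end{equation}

Let $F$ be the matrix (\ref{torus}) and let $WFW^\dagger$ be diagonal. First-order perturbation theory gives the matrix of level velocities,
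\[
J_{nj}=\partial\varphi_n/\partial\alpha_j=|W_{nj}|^2 .
\]
Denote its least singular value by $s$, and the least angular distance between two eigenphases by $\delta$. When $U$ has the invariant distribution, so does $F$, and $W$ may be taken Haar distributed. We first show that
\begin{equation}\label{small}
\Prob\{\delta\le\epsilon\}\le CN^3\epsilon,\qquad \Prob\{s\le\epsilon\}\le CN^3\epsilon^{1/7}.
\end{equation}

Given the other phases, the density of $\varphi_1$ is proportional to $|f(e^{i\varphi_1})|^\beta$, where $f$ is a polynomial of degree $N-1$. By Bernstein's inequality, $|f|$ exceeds half its maximum on an arc of length $1/N$. The density is therefore at most $CN$. A union over pairs of phases gives the first bound.

For the second, note that $s(W)$ is Lipschitz. It is almost surely positive, since $\det J$ is analytic and does not vanish at signed permutation matrices. As $J$ is doubly stochastic, $s=|Jx|=y^TJx$ for unit vectors $x,y$ whose entries sum to zero. Let $\hat x,\hat y$ be the corresponding diagonal matrices.

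Consider the generators $\mathcal A=\mathsf q\,e_{ab}-\bar{\mathsf q}\,e_{ba}$, where $a<b$, the $e_{ab}$ are matrix units, and $\mathsf q$ runs over the basis units of $\mathbb F$. Denote by $\partial_{\mathcal A}$ the derivative along $e^{\psi\mathcal A}W$. With $x$ held fixed, the function $|Jx|$ touches $s$ from above at $W$. Hence, almost everywhere,
\[
\partial_{\mathcal A}s=y^T(\partial_{\mathcal A}J)x={\rm Re}\tr\big(\mathcal A\,[W\hat xW^\dagger,\hat y]\big),
\qquad
\sum_{\mathcal A}|\partial_{\mathcal A}s|\ge\gamma:=\min_{x,y}\|[W\hat xW^\dagger,\hat y]\|,
\]
the minimum being over all unit vectors with zero sum.

Along the circle $e^{\psi\mathcal A}W$ only two rows of $J$ change, and $\det(JJ^T-v^2)$ is a trigonometric polynomial in $\psi$ of degree at most $8$. So $s$ takes almost every value $v$ at most $16$ times. The integral of $|\partial_{\mathcal A}s|$ over the part of the circle where $s\le\epsilon$ is therefore at most $16\epsilon$. By the invariance of Haar measure, $\E[\gamma\,1_{s\le\epsilon}]\le CN^2\epsilon$. For every $\gamma_0>0$ this gives
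\begin{equation}\label{sgamma}
\Prob\{s\le\epsilon\}\le\Prob\{\gamma\le\gamma_0\}+CN^2\epsilon/\gamma_0 .
\end{equation}

The ordered entries of a unit vector with zero sum have a gap of at least $N^{-3/2}$. If $\Pi$ projects on the coordinates on the smaller side of this gap for $y$, then $\|[H,\hat y]\|\ge N^{-3/2}\|[H,\Pi]\|$ for every matrix $H$. Doing the same for $x$, we get
\[
\gamma\ge N^{-3}\min\|[W^\dagger\Pi W,\Pi']\|,
\]
where $\Pi,\Pi'$ run over coordinate projectors of ranks $1\le j,j'\le N/2$.

Fix such a pair. By the symmetry $W\mapsto W^\dagger$ we may assume $j\le j'$. Put $Q=W^\dagger\Pi W$, with a frame $u_i$ as in (\ref{Y}). Then
\[
\|[Q,\Pi']\|^2\ge|(1-Q)\Pi'u_1|^2=\varrho(1-\varrho)Y_j,\qquad
\varrho=|\Pi'u_1|^2\sim\Beta\big(\theta j',\theta(N-j')\big).
\]
Each of the three factors is either $1$ or has a law $\Beta(a,a')$ with $a\ge j'/2$ and $a+a'\le2N$. If $2Nv\le1$, the probability that such a variable is at most $v$ is bounded, by its moment of order $-a/2$, by
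\[
v^{a/2}\frac{\Gamma(a/2)\Gamma(a+a')}{\Gamma(a)\Gamma(a/2+a')}\le C(2Nv)^{j'/4}.
\]
There are at most $N^{2j'}$ pairs whose larger rank is $j'$. Summing over $j'$ gives $\Prob\{\gamma\le N^{-3}v^{3/2}\}\le C(N^9v)^{1/4}$, a bound which is trivial unless $N^9v$ is small. Hence $\Prob\{\gamma\le\gamma_0\}\le CN^3\gamma_0^{1/6}$. The choice $\gamma_0=\epsilon^{6/7}$ in (\ref{sgamma}) completes the proof of (\ref{small}).

Away from the caustics a small change of $U$ can be compensated by a displacement on the torus. We express this by a localized integration by parts, as in Malliavin calculus. Let $0<\epsilon<1$, and let $\vartheta$ be $0$ on $[0,1]$, $1$ on $[2,\infty)$, and linear in between. Put $\Xi(F)=\vartheta(\delta/\epsilon)\vartheta(s/\epsilon)$. Let $P_U^\Xi$ be the measure on spectra obtained by inserting the weight $\Xi$ into the torus average. By (\ref{small}),
\begin{equation}\label{cut}
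\E\|P_U-P_U^\Xi\|=\E(1-\Xi)\le CN^3\epsilon^{1/7}.
\end{equation}

Let $U(\ell)$ be a unit-speed geodesic. Where $\delta,s\ge\epsilon$, define a vector field on the torus by $\mathbf v=J^{-1}\partial_\ell\varphi$. It does not depend on the labelling of the levels. For a smooth symmetric function $f$ of the phases we have $\partial_\ell f=\mathbf v\cdot\nabla_\alpha f$, and therefore
\[
\frac d{d\ell}\int f\,dP^\Xi_{U(\ell)}=\int f\,\big[\partial_\ell\Xi-{\rm div}_\alpha(\Xi\mathbf v)\big]\frac{d^N\alpha}{(2\pi)^N}.
\]
On the support of $\Xi$ the spectral projectors of $F$ are integrals of the resolvent over circles of radius $c\epsilon$. Thus the first derivatives of $\varphi$, $J$ and $\partial_\ell\varphi$ that occur here are bounded by $(N/\epsilon)^C$. Moreover $J^{-1}$ has operator norm at most $1/\epsilon$. So $\Xi$ and $\Xi\mathbf v$ are Lipschitz, and the bracket is bounded by $(N/\epsilon)^C$ almost everywhere. Taking the supremum over $|f|\le1$, we obtain
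\begin{equation}\label{lip}
\|P_U^\Xi-P_{U'}^\Xi\|\le(N/\epsilon)^C\,{\rm dist}(U,U').
\end{equation}

By homogeneity we may evaluate distances at $U=1$. Diagonalizing $U'$ shows that ${\rm dist}(U,U')\le\frac\pi2\|U-U'\|$. Since $p_1$ is a Laplace eigenfunction,
\[
\E\|U-U'\|^2=2N\left(1-e^{-\tau(1+\theta(N-1))}\right)\le4N^2\tau .
\]
The matrix $U'$ also has the invariant distribution. Combining (\ref{cut}) and (\ref{lip}), we get
\[
\E\|P_U-P_U^\tau\|\le CN^3\epsilon^{1/7}+(N/\epsilon)^C\sqrt\tau.
\]
Taking $\epsilon$ to be a small power of $\tau$ proves (\ref{smooth}).

\section{Equilibrium distribution and integrals of motion}
\label{sec:equilibrium}

We can now derive the expansion. \emph{For every fixed $M\ge0$,}
\begin{equation}\label{expansion}
\E\,\Big\|P_U-\Big(\sum_{k(\kappa)\le M}a_\kappa(U)\chi_\kappa\Big)P_\beta\Big\|\le C_M\,N^{-(M+1)/2}.
\end{equation}
Here and below all sums are restricted to $|\kappa|=0$.

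Take $\tau=N^{-A}$, with $A\ge M+3$ so large that the right side of (\ref{smooth}) is at most $N^{-(M+1)/2}$. The amplitudes of $P_U^\tau$ are $e^{-\tau E_\kappa}a_\kappa$. By (\ref{second}) they are almost surely square summable, so $P_U^\tau$ has a density in $L^2(P_\beta)$. The mean square $L^2$ distance of this density from the finite sum in (\ref{expansion}) is
\[
\sum_{k(\kappa)\le M}(1-e^{-\tau E_\kappa})^2c_\kappa+\sum_{k(\kappa)>M}e^{-2\tau E_\kappa}c_\kappa .
\]
The first sum is $O(\tau^2N^2)$. The part of the second with $\max_i|\kappa_i|\le N^A$ is $O(N^{-M-1})$ by (\ref{key}). Since $E_\kappa\ge\sum_i\kappa_i^2$, the rest is at most
\[
e^{-\tau N^{2A}}\Big(\sum_{n\in\mathbb Z}e^{-\tau n^2}\Big)^N\le e^{-N^A}(3N^{A/2})^N .
\]
The Cauchy--Schwarz inequality and (\ref{smooth}) now give (\ref{expansion}).

The tail bound (\ref{res1b}) follows at once. By Markov's inequality, the remainder in (\ref{expansion}) exceeds $N^{-1/2}$ with probability $O(N^{-M/2})$. The finitely many amplitudes with $1\le k(\kappa)\le M$ are polynomials of bounded degree. By (\ref{key}) and (\ref{hyper}), all their $L^p$ norms are $O(N^{-1/2})$. It remains to take $M$ and $p$ large.

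\emph{First order.} The only mode of order one is $(1,0,\ldots,0,-1)$, which we label $1$. Under $P_\beta$ the mean of $|p_1|^2$ is
\[
T_0=\frac{N^2}{d_{(1,0,\ldots,0)}}=\frac N{1+\theta(N-1)},
\]
and its standard deviation $\Omega$ tends to $1/\theta$. Hence
\begin{equation}\label{first}
\chi_1=\frac{|p_1|^2-T_0}\Omega,\qquad a_1=\frac{T-T_0}\Omega,\qquad
c_1=\frac{N-T_0}{N^2-T_0}=\frac\theta{1+\theta N},
\end{equation}
where $T=\sum_j|U_{jj}|^2=\sum_jB_{jj}$. The variable $\chi_1+1$ tends to a standard exponential one, so $\|\chi_1\|_{L^1}\to2/e$. Equation (\ref{expansion}) with $M=1$ shows that
\begin{equation}\label{dist}
\E\,\big|\,d(P_U,P_\beta)-\tfrac12|a_1|\,\|\chi_1\|_{L^1}\big|\le C/N .
\end{equation}

To obtain (\ref{res1}) we must show that $f=a_1/\sqrt{c_1}$ is asymptotically normal. We use E.~Meckes's argument for Laplace eigenfunctions \cite{meckes}. Let $\mathcal D$ be the diagonal part of $U$. The gradient of $T$ on the unitary group is $\mathcal D-U\mathcal D^\dagger U$. It has the same symmetry as $U$, so it is tangent to $X$. Consequently
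\[
\frac{|\nabla f|^2}{E_1}=\frac{2(T-{\rm Re}\,\Theta)}{\Omega^2c_1E_1},\qquad
\Theta=\tr(\mathcal D^\dagger U\mathcal D^\dagger U).
\]
The denominator tends to $2/\theta$. A direct average over the torus gives
\begin{equation}\label{Theta}
\int p_2\bar p_1^2\,dP_U=2\Theta-\sum_j|U_{jj}|^4 .
\end{equation}
The function $p_2\bar p_1^2$ has bounded $L^2$ norm and involves only modes of order at most two. So the left side of (\ref{Theta}) has variance $O(1/N)$, as does $T$. By (\ref{hyper}), $\E\sum_j|U_{jj}|^4\le CT_0^2/N$.

Thus $|\nabla f|^2/E_1$, whose mean is $1$, tends to $1$ in $L^1$. Integration by parts on $X$ gives, locally uniformly in $v$,
\[
\frac d{dv}\E e^{ivf}=-v\,\E\Big[e^{ivf}\frac{|\nabla f|^2}{E_1}\Big]=-v\,\E e^{ivf}+o(1).
\]
Hence $\E e^{ivf}\to e^{-v^2/2}$. Together with (\ref{dist}) and $Nc_1\to1$ this proves (\ref{res1}). The means converge because $\E f^2=1$.

By (\ref{first}), the first-order approximation $(1+a_1\chi_1)P_\beta$ depends only on the integrals $C_{km}$. It is within $C/N$ of $P_U$ in the mean. By the conditional Jensen inequality it is also within $C/N$ of $P^{\rm mc}=\E[P_U|B]$. This is the upper bound in (\ref{res2}).

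\emph{Second order.} Complex conjugation $U\mapsto\bar U$ preserves the invariant measure and all the $C_{km}$. It replaces each amplitude by its conjugate. Among the modes of order at most two, all $\chi_\kappa$ are real except for those with
\[
\omega=(2,0,\ldots,0,-1,-1),\qquad\omega^*=(1,1,0,\ldots,0,-2),
\]
which satisfy $\chi_{\omega^*}=\bar\chi_\omega$. Equation (\ref{expansion}) with $M=2$ gives
\begin{equation}\label{mirror}
\E\,d(P_U,P_{\bar U})=2\,\E|{\rm Im}\,a_\omega|\;\|{\rm Im}\,\chi_\omega\|_{L^1}+O(N^{-3/2}).
\end{equation}
By orthogonality, $\|{\rm Im}\,\chi_\omega\|_{L^2}^2=1/2$ and $\E({\rm Im}\,a_\omega)^2=c_\omega/2$. By (\ref{hyper}), the main term of (\ref{mirror}) is at least $c\sqrt{c_\omega}$.

For $\kappa=\omega$ the integrand of (\ref{hc}), including the prefactor, is $\Delta_1^2\Delta_{N-2}/\Delta_N$. Here $\Delta_1=\sum_iw_iz_i$ with $w_i=|W_{1i}|^2$, and $\Delta_{N-2}/\Delta_N$ is the trailing $2\times2$ minor of $Wz^{-1}W^\dagger$. The trailing block of size $N-1$ of that matrix has the characteristic polynomial $\sum_lw_l\prod_{i\ne l}(\zeta-z_i^{-1})$. At a fixed first row of $W$, all principal $2\times2$ minors of this block have the same mean, which is therefore
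\[
\binom{N-1}2^{-1}\sum_{i<j}\frac{1-w_i-w_j}{z_iz_j}.
\]
Extracting the constant term, we find
\[
c_\omega=\frac{2N}{N-2}\,\E\big[w_1w_2(1-w_1-w_2)\big]=\frac{2\theta^2}{(\theta N+1)(\theta N+2)} .
\]
Thus $\E\,d(P_U,P_{\bar U})\ge c/N$. Any rule based on the $C_{km}$ assigns the same $\widetilde P$ to $U$ and $\bar U$. The triangle inequality gives $\E\,d(P_U,\widetilde P)\ge\frac12\E\,d(P_U,P_{\bar U})$, which completes the proof of (\ref{res2}).

The integral responsible for this bound can be written down. The function ${\rm Im}(p_2\bar p_1^2)$ is odd under conjugation and involves modes of order at most two, so it is a multiple of ${\rm Im}\,\chi_\omega$. By (\ref{Theta}), ${\rm Im}\,a_\omega$ is a multiple of ${\rm Im}\,\Theta$. For $\beta=1,2$,
\[
{\rm Im}\,\Theta=\sum_{i,j}{\rm Im}\left(U_{ij}U_{ji}\bar U_{ii}\bar U_{jj}\right),
\]
a sum of Jarlskog invariants \cite{jarlskog}. It is conserved and gauge invariant, yet it is not a function of the $C_{km}$. This is compatible with the count of dimensions in \cite{hkgk}, since the moduli of the entries of a unitary matrix are known to leave discrete ambiguities in its phases \cite{amm}. Equation (\ref{res2}) measures the effect of all such ambiguities on the spectrum.

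For a typical trajectory the mean error in the full distribution of eigenphases is thus
\begin{itemize}
\item asymptotically $e^{-1}\sqrt{2/(\pi N)}$ if RMT is used alone,
\item of exact order $1/N$ if all the $C_{km}$ are used, an order already attained with the single combination $T$,
\item $O(N^{-(M+1)/2})$ if the conserved amplitudes of order at most $M$ are used.
\end{itemize}
The number of these amplitudes does not grow with $N$. Although the gas has of order $N^2$ integrals of motion, a bounded number of them determines its equilibrium spectrum to any prescribed power of $1/N$.

\end{document}
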